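\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\G}{\mathfrak{G}}
\newcommand{\Pg}{\mathfrak{P}}
\newcommand{\E}{\mathfrak{E}}
\newcommand{\Rg}{\mathfrak{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\be}{\mathsf{o}}
\newcommand{\en}{\mathsf{t}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Hyperbolic categories and duality of hyperbolic groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Nekrashevych's duality theorem to all hyperbolic \'etale
groupoids. Minimality and local diagonality are not needed, and the
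groupoids need not be Hausdorff or groupoids of germs. Each of them is
presented by a category with a coarse form of unique factorization, and
the dual is presented by the opposite category. This gives an involution
that exchanges Hausdorff groupoids with \'etale ones and extends the
original duality.

We show by an example that the original definition of the dual cannot be
kept in general, and apply the theorem to arbitrary contracting
self-similar groups.
\end{abstract}

\maketitle

\section{Introduction}

Hyperbolic groupoids were defined by V.~Nekrashevych~\cite{N} as a common
framework for boundary actions of word hyperbolic groups, expanding
coverings, and Smale spaces. The central result of their theory says that
the boundaries of the Cayley graphs of a hyperbolic groupoid $\G$ carry
another hyperbolic groupoid $\G^\top$, from which $\G$ is recovered by the
same construction. This is proved in \cite[Theorem~4.5.7]{N} for Hausdorff
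groupoids of germs with locally diagonal geodesic quasi-flow, in particular
for minimal ones. We know of no more general version. The sequel~\cite{N2}
has the same hypotheses, and the later work~\cite{B} on self-similar
groupoid actions assumes regularity, which implies the Hausdorff property.

These hypotheses exclude familiar objects, such as the groupoid of the
Grigorchuk group. It is suggested in \cite[Section~5.3]{N} that there
should be a duality covering non-Hausdorff and non-\'etale groupoids, for
instance those of sub-hyperbolic rational functions. We construct such a
duality here.

The notion of the dual has to change in two ways. First, it must be allowed
to have arrows with trivial germs: we give two non-equivalent hyperbolic
groupoids of germs with the same dual in the sense of~\cite{N}. Second, the
dual of a non-Hausdorff groupoid leaves the class of hyperbolic \'etale
groupoids. We therefore work in a larger class, described by a self-dual
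list of axioms.

\subsection{Main definitions and results}

Let $\C$ be a small category with finitely many objects, and let $A$ be a
finite set of its morphisms, called \emph{letters}. A \emph{word} is a
composable sequence of letters, or its product. The set $A^*$ of words
includes the identities. The \emph{degree} $|f|$ of a morphism is the
supremum of the numbers $n$ such that $f=x_0a_1x_1\cdots a_nx_n$ with
$a_i\in A$ and $x_i\in\C$. Put $\C_t=\{f:|f|\ge t\}$. A \emph{tower} is an
infinite composable sequence $(s_1,s_2,\ldots)$ of elements of $\C_1$.

\begin{defi}
The category $\C$, with its letters, is \emph{hyperbolic} if:
\begin{itemize}
\item[(H1)] all degrees are finite;
\item[(H2)] if $xay=x'a'y'$ with $a,a'\in A$, then there is $r\in\C$ such
that either $xa=x'r$ and $ry=a'y'$, or $x'a'=xr$ and $ry'=ay$;
\item[(H3)] $A\C A\subset BA^*B$ for a finite set $B\subset\C$;
\item[(H4)] each object is the origin of a letter and the target of a letter;
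\item[(H5)] if $f\ne g$ are parallel morphisms, then there is a tower with
$fs_1\cdots s_n\ne gs_1\cdots s_n$ for all $n$; and the same holds in
$\C^\op$.
\end{itemize}
\end{defi}

The opposite of a hyperbolic category is hyperbolic. We will see that the
towers of $\C$, with their morphisms as pro-objects, form a topological
groupoid $\Pg(\C)$. A groupoid $\G$ equivalent to some $\Pg(\C)$ is called
\emph{hyperbolic in the wide sense}. We say that $\C$ \emph{presents} $\G$,
and define
\[\G^\top=\Pg(\C^\op).\]

By a \emph{hyperbolic \'etale groupoid} we mean one that satisfies
\cite[Definition~3.1.1]{N} with ``Hausdorff groupoid of germs'' replaced by
``\'etale groupoid'', see Definition~\ref{def:etale}. That definition
includes a boundary point $\omega_x$ of each Cayley graph. We call this
datum, and its analogue in the wide sense, the \emph{orientation}, and we
require equivalences to preserve it. For the groupoids of~\cite{N} the
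requirement is automatic, by \cite[Proposition~3.4.1]{N}.

\begin{theorem}\label{th:main}
\begin{enumerate}
\item Every hyperbolic \'etale groupoid is hyperbolic in the wide sense.
\item Let $\G$ be hyperbolic in the wide sense. Up to equivalence,
$\G^\top$ does not depend on the presentation, and $(\G^\top)^\top$ is
equivalent to $\G$.
\item The groupoid $\G^\top$ is Hausdorff if and only if $\G$ is equivalent
to a hyperbolic \'etale groupoid. In particular, Hausdorff hyperbolic
\'etale groupoids are closed under duality, up to equivalence.
\item Let $\G$ be a Hausdorff hyperbolic groupoid of germs, and take
$\G^\top$ \'etale. Then the dual defined in~\cite{N} is equivalent to the
groupoid of germs of the local homeomorphisms induced by $\G^\top$. If the
geodesic quasi-flow of $\G$ is locally diagonal, it is equivalent to
$\G^\top$ itself.
\end{enumerate}
\end{theorem}

Thus \cite[Theorem~4.5.7]{N} is a special case. The main step in (2) is
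Theorem~\ref{th:morita}, which translates equivalence of groupoids into a
relation between categories that is unchanged by reversing the arrows. We
do not treat the question on $K$-theoretic duality raised in~\cite{N}.

Several ideas are borrowed. Axiom (H2) is a coarse form of Levi's
equidivisibility property, whose connection with self-similar actions was
developed by M.~Lawson and A.~Wallis~\cite{LW}. The relation between
\'etale groupoids and left cancellative categories is classical~\cite{KM},
and right cancellation gives Hausdorffness in the work of
J.~Spielberg~\cite{Sp}. The topology of $\Pg(\C)$ is modeled on that of
C.~Butz and I.~Moerdijk~\cite{BM}. Theorem~\ref{th:morita} is an analogue
of R.~Williams' description of conjugacies of shifts by
factorizations~\cite{W}. The nucleus argument of Section~\ref{s:etale} and
the metric of Section~\ref{s:hausdorff} follow the methods of~\cite{N,N3}.

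\subsection{Structure of the paper}

Section~\ref{s:prelim} fixes terminology, and Section~\ref{s:cat}
constructs $\Pg(\C)$. Parts (2), (1), (3), and (4) of
Theorem~\ref{th:main} are proved, in this order, in
Sections~\ref{s:duality}--\ref{s:boundary}. The last section contains the
examples.

\section{Technical preliminaries}\label{s:prelim}

\subsection{Notation and terminology}

In a product $fg$ the factor $g$ acts first. We write $\be$ and $\en$ for
origin and target. A product of sets consists of those products that are
defined.

All groupoids are topological, with a metrizable space of units and an open
origin map. A \emph{transversal} is a set of units meeting every orbit. Two
groupoids are \emph{equivalent} if they are the restrictions of a third one
to two complementary open transversals. This is the usual Morita
equivalence, and for \'etale groupoids it is the one used in~\cite{N}.

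A \emph{sheaf} on $\G$ is a local homeomorphism $E\to\G^{(0)}$ with a
continuous action of $\G$. Its stalk at $x$ is $E(x)$, and an arrow
identifies the stalks at its two ends. We use three standard facts,
see~\cite{M}. The pull-back $\pi^*\G$ by a continuous open map $\pi$ onto a
transversal is equivalent to $\G$. An equivalence preserves the Hausdorff
property. An equivalence identifies the categories of sheaves.

Consider sequences of elements of the stalks at $x$ of various sheaves. Two
such sequences are \emph{asymptotic} if there is a finite set of morphisms
of sheaves such that each term of either sequence is the image of a term of
the other under one of these morphisms. An \emph{orientation} is a choice
of an asymptotic class at every unit, invariant under the arrows.
Lemma~\ref{l:orient} relates it to the points $\omega_x$.

\subsection{Hyperbolic \'etale groupoids}

An \emph{\'etale} groupoid has a locally compact space of units, and its
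origin map is a local homeomorphism. We call a subset \emph{compact} if it
is a finite union of compact subsets of open bisections; in the Hausdorff
case this is the usual notion. The element of a bisection $F$ with origin
$x$ is denoted $(F,x)$ and called its \emph{germ}. It need not be
determined by the action of $F$ near $x$.

A \emph{compact generating pair} $(S,X)$ consists of a compact set $X$ of
units containing an open transversal, and a compact set $S\subset\G|_X$
whose word length on $\G|_X$ is finite and locally bounded. The vertices of
the Cayley graph $\G(x,S)$ are the arrows from $x$ to points of $X$, and
its edges go from $g$ to $sg$, $s\in S$. A \emph{backward path} from $x$ is
a composable sequence $\gamma=(s_1,s_2,\ldots)$ in $S$ with $\en(s_1)=x$.
For any composable sequence we put $\gamma[i,j]=s_{i+1}\cdots s_j$.

\begin{defi}\label{def:etale}
An \'etale groupoid is \emph{hyperbolic} if it has a compact generating
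pair $(S,X)$ with $\be(S)=\en(S)=X$, a metric on a neighborhood of $X$, and
a number $\lambda<1$ such that:
\begin{enumerate}
\item open bisections act by locally Lipschitz maps, and each element of
$S$ belongs to one that acts by a $\lambda$-contraction;
\item the graphs $\G(x,S)$ are uniformly Gromov hyperbolic;
\item for the backward paths $\gamma$ from $x$, the sequences
$\gamma[0,n]^{-1}$ are quasi-geodesics, with uniform constants, converging
to one point $\omega_x$ of the boundary of $\G(x,S)$.
\end{enumerate}
\end{defi}

Parts (1)--(3) of Theorem~\ref{th:main} use only two results of~\cite{N}.
The first, \cite[Proposition~1.1.1]{N}, concerns a symmetric function
$\ell$ that is infinite exactly on the diagonal and satisfies
$\ell(x,z)\ge\min(\ell(x,y),\ell(y,z))-\delta$. There is then a metric
bi-Lipschitz equivalent to $\alpha^\ell$ for some $\alpha\in(0,1)$. The
second is the following case of \cite[Theorem~1.2.9]{N}; the assertion
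about $\delta$ is contained in its proof.

\begin{theorem}\label{th:criterion}
Let $\Gamma$ be a connected directed graph of bounded valency with an
outgoing edge at each vertex. Suppose that a function on its vertices
decreases along each edge by an amount lying between two positive
constants. Suppose also that there are numbers $D$ and $k_m$ such that
any two infinite directed paths starting at distance at most $m$ stay,
after $k_m$ steps, in the $D$-neighborhoods of each other. Then $\Gamma$ is
$\delta$-hyperbolic, where $\delta$ depends only on these constants.
\end{theorem}

\section{Hyperbolic categories}\label{s:cat}

Let $\C$ be a hyperbolic category. We assume that $B$ contains the
identities.

\subsection{The degree}

\begin{lemma}\label{l:degree}
\begin{enumerate}
\item We have $|xy|\ge|x|+|y|$, and $|xay|\le|xa|+|ay|+2$ for $a\in A$.
\item Let $T\subset\C_1$ be finite. There is $C_T$ such that
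$|xy|\le|x|+|y|+C_T$ for $x\in\C T$, $y\in T\C$. The set $T\C T$ has
finitely many elements of each degree.
\item If $xsy=x's'y'$, where $s,s'\in\C_1$ and $|x|>|x's'|$, then there is
$r$ with $xs=x'r$ and $ry=s'y'$.
\item For every $n$ there is $t$ such that $A\C_t\subset BA^n\C$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first inequality is clear. Let $xay=x_0a_1\cdots a_nx_n$ with
$n\ge i:=|xa|+2$, and apply (H2) to $a$ and $a_i$. The product
$x_0a_1\cdots x_{i-1}$ has degree greater than $|xa|$, so it is not a left
factor of $xa$. Hence $x_ia_{i+1}\cdots x_n$ is a right factor of $ay$, and
$n-i\le|ay|$.

Fix a letter inside each element of $T$. Applying (1) at these letters on
the two sides of the cut between $x$ and $y$ gives the inequality in (2).
By (H3), an element of $T\C T$ is a word multiplied on both sides by
elements of a finite set, and the length of the word is at most the degree.
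This proves (2).

In (3) write $s=uav$, $s'=u'a'v'$ and apply (H2) to $a$ and $a'$. The
second alternative contradicts $|x|>|x's'|$. If $r_0$ is given by the
first one, take $r=u'r_0v$.

Finally, if $g\in\C_t$ then $ag=ag_1a'y$ with $|g_1|\ge t-1$, and
$ag_1a'=bwb'$ by (H3). The word $w$ is long when $t$ is large, since a
finite set has bounded degree.
\end{proof}

\subsection{Morphisms of towers}

For a tower $\xi=(s_1,s_2,\ldots)$ put $\xi_n=\en(s_{n+1})$, so that
$\xi[n,m]:\xi_m\to\xi_n$. It is a \emph{$T$-tower} if all its terms belong
to $T$, and it is \emph{bounded} if it is a $T$-tower for a finite $T$. Put
\[E_c(\xi)=\varinjlim_n\C(\xi_n,c),\qquad E(\xi)=\bigsqcup_cE_c(\xi).\]
Write $[f]$ for the class of $f$, and $e_n$ for the class of the identity
of $\xi_n$. The category $\C$ acts on $E(\xi)$ from the left.

A \emph{morphism} $\psi:\xi\to\eta$ is a sequence
$\psi_m\in E_{\eta_m}(\xi)$ with $\eta[m,m']\psi_{m'}=\psi_m$. A
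\emph{rung} of $\psi$ is a morphism $p:\xi_n\to\eta_m$ with $pe_n=\psi_m$,
or a morphism $q:\eta_m\to\xi_n$ with $q\psi_m=e_n$. A \emph{zigzag} is an
infinite sequence of morphisms between the two towers, with alternating
directions and increasing indices, whose consecutive terms
$p:\xi_n\to\eta_m$ and $q:\eta_{m'}\to\xi_{n'}$ satisfy
\[p\,\xi[n,n']\,q=\eta[m,m'],\]
or the same equation with $\xi$ and $\eta$ exchanged. A zigzag defines two
mutually inverse morphisms of towers.

\begin{lemma}\label{l:zigzag}
Every rung of $\psi:\xi\to\eta$ is the first term of a zigzag of rungs. In
particular, $\psi$ is invertible.

For every finite $T\subset\C_1$ there is a finite set $N_T$ such that, for
$T$-towers, all further terms can be taken in $N_T$, with the increments of
the indices bounded in terms of $T$ and the preceding term.
\end{lemma}

\begin{proof}
Let $p:\xi_n\to\eta_m$ be a rung, and let $j$ be the least index with
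$|\eta[m,j-1]|>|p\,\xi[n,n+3]|$. For suitable representatives $y$ of
$\psi_j$ and $y'$ of $e_{n+3}$ we have $\eta[m,j]y=p\,\xi[n,n+3]y'$.
Lemma~\ref{l:degree}(3) gives $q_0$ with
\[\eta[m,j]=p\,\xi[n,n+2]\,q_0,\qquad q_0\psi_j=e_{n+2}.\]
Take $q=\xi[n+1,n+2]\,q_0\,\eta[j,j+1]$ as the next term. We used only that
$(e_n)$ and $(\psi_m)$ are compatible sequences in $E(\xi)$, so the step
can be repeated with their roles exchanged.

For $T$-towers, minimality of $j$ and Lemma~\ref{l:degree}(2) give
$|\eta[m,j+1]|\le|p\,\xi[n,n+1]|+C$, with $C$ depending only on $T$. Hence
$|q|\le C$. As $q\in T\C T$, it lies in a finite set. Also
$j-m\le|p\,\xi[n,n+3]|+2$.
\end{proof}

\begin{lemma}\label{l:shadow}
For $e\in E(\xi)$ and a letter $a$ such that $ae$ is defined, there are an
$A$-tower $\eta$, a morphism $\psi:\xi\to\eta$, and $b\in B$ with
$ae=b\psi_0$. In particular, every tower is isomorphic to an $A$-tower.
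\end{lemma}

\begin{proof}
We claim that for fixed $g\in\C$ and $e'\in E(\xi)$ only finitely many
$\eps\in A^2E(\xi)$ satisfy $g\eps=e'$. Represent $e'$ by $f$ with origin
$\xi_n$ and degree greater than that of every element of $gA^2$. If
$\eps=a_1a_2\eps'$, then Lemma~\ref{l:degree}(3) gives $r$ with
$f\xi[n,n+1]=ga_1r$ and $[r]=a_2\eps'$. So $\eps$ is represented by
$a_1r\,\xi[n+1,n+2]$. This morphism has bounded degree, and the claim
follows from Lemma~\ref{l:degree}(2).

By Lemma~\ref{l:degree}(4), for every $k$ we can write
$ae=ba_1\cdots a_{k+2}\eps'$. Thus there are $b\in B$, letters
$a_1,\ldots,a_k$, and $\psi_0,\ldots,\psi_k\in A^2E(\xi)$ with
$b\psi_0=ae$ and $a_i\psi_i=\psi_{i-1}$. By the claim, such tuples form a
locally finite tree. An infinite branch gives $\eta$ and $\psi$.
\end{proof}

\subsection{The groupoid $\Pg(\C)$}

Give the set $\Sigma$ of towers the topology of a subset of a product of
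discrete spaces. Let $\Pg(\C)$ be the groupoid of all morphisms of towers.
Its basic open sets $O(u,f,v)$ consist of the morphisms $\psi:\xi\to\eta$
such that $\xi$ and $\eta$ begin with given finite sequences $u$ and $v$,
of lengths $n$ and $m$, and $f:\xi_n\to\eta_m$ is a rung.

If a rung of a product or of an inverse is given, this fact is witnessed by
rungs of the factors and one equation in $\C$. So the operations are
continuous. The sets $E_c(\xi)$ are the stalks of a sheaf $E_c$, whose
basic sections are the classes $[f]$ over cylinders. A morphism $c\to c'$
induces a morphism of sheaves $E_c\to E_{c'}$, and this functor is faithful
by (H5).

Let $u$ be the first $n$ terms of a tower, ending at an object $c$, and let
$e\in E_c(\eta)$. Represent $e$ by $f\in\C_1$ with origin $\eta_k$. The
\emph{spliced} tower $u*e$ consists of $u$, then $f$, then the terms of
$\eta$ after the $k$th. The common tails define a morphism
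$\theta_e:\eta\to u*e$ whose $n$th component is $e$. For fixed $f$ it
depends continuously on $\eta$. Splicing shows that every tower beginning
with $u$ is the origin of an element of $O(u,f,v)$. Hence the origin map
is open.

By Lemma~\ref{l:zigzag}, the sequences $(e_n)$ of isomorphic bounded towers
are asymptotic. With Lemma~\ref{l:shadow}, this defines the orientation of
$\Pg(\C)$.

\begin{proposition}\label{p:yoneda}
For every sheaf $F$ on $\Pg(\C)$ and every tower $\xi$, the map
\[\varinjlim_n\operatorname{Hom}(E_{\xi_n},F)\longrightarrow F(\xi),\qquad
\tau\mapsto\tau(e_n),\]
is a bijection.
\end{proposition}

\begin{proof}
Extend a given element of $F(\xi)$ to a continuous section $\sigma$ near
$\xi$. The arrows preserving $\sigma$ form a neighborhood of the unit
$\xi$. It contains $O(u,1,u)$, where $u$ is the first $n$ terms of $\xi$
and $n$ is large. For $e\in E_{\xi_n}(\eta)$ let $\tau(e)\in F(\eta)$ be
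the value $\sigma(u*e)$ transported by $\theta_e$. Two ways of splicing
differ by an arrow of $O(u,1,u)$, so $\tau$ is well defined and
equivariant. It is continuous, and $\tau(e_n)=\sigma(\xi)$.

If two morphisms agree on $e_n$ at $\xi$, then they agree on $e_n$ at all
towers having the same first $m$ terms as $\xi$, for some $m$. By splicing
and equivariance they agree on the image of $\xi[n,m]$.
\end{proof}

\section{Duality theorem}\label{s:duality}

Let $\C$ and $\C'$ be hyperbolic categories with letters $A$ and $A'$.

\begin{defi}
A \emph{Morita context} between $\C$ and $\C'$ is a category $\K$ that
contains them as full subcategories on complementary sets of objects, such
that every sufficiently long word in $A$ belongs to $\K\C'_1\K$, and every
sufficiently long word in $A'$ belongs to $\K\C_1\K$.
\end{defi}

\begin{theorem}\label{th:morita}
The oriented groupoids $\Pg(\C)$ and $\Pg(\C')$ are equivalent if and only
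if there is a Morita context between $\C$ and $\C'$.
\end{theorem}

The opposite of a Morita context is a Morita context. So
Theorem~\ref{th:main}(2) follows at once.

\begin{proof}
Let $\K$ be a context. Repeat the definition of $\Pg$ inside $\K$, taking
as units the towers of $\C$ and the towers of $\C'$. By
Lemma~\ref{l:degree}(4), the terms of a tower of $\C$ can be grouped into
blocks of the form $x_is'_iy_i$ with $s'_i\in\C'_1$. The tower is then
isomorphic to the tower $(s'_iy_ix_{i+1})_i$ of $\C'$, and symmetrically.
Hence all morphisms are invertible, and both sets of towers are open
transversals. The origin map is open as before: replace the tail of a tower
by an isomorphic tower of the required category, and splice. For an
$A$-tower finitely many $x_i,s'_i,y_i$ suffice, so the orientations agree.

Conversely, let $\Pg(\C)$ and $\Pg(\C')$ be restrictions of one groupoid to
open transversals, with the same orientation. Extend the sheaves $E_c$ and
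$E'_{c'}$ to this groupoid. Let $\D$ be the category whose objects are
those of $\C$ and $\C'$, and whose morphisms are all morphisms between the
corresponding sheaves. It contains $\C$ and $\C'$ as subcategories.

Every $A$-tower $\xi$ is joined by an arrow to an $A'$-tower $\xi'$. We
identify their stalks and write $e_n$, $e'_m$ for their canonical elements.
By Proposition~\ref{p:yoneda}, each $e'_m$ is the image of some $e_n$ under
a morphism of $\D$, and conversely. Moreover, two morphisms of $\D$ that
agree on $e_n$ become equal after multiplication by $\xi[n,n']$ for large
$n'$. We use these facts without further reference.

\begin{lemma}\label{l:pad}
Let $h\in\D A'$ have both ends in $\C'$. There is $t$ such that $hg\in\C'$
and $|hg|\ge|g|-t$ for all $g\in\C'_t$.
\end{lemma}

\begin{proof}
Write $h=h_0a$, and let $B'$ be as in (H3) for $\C'$. For $b\in B'$ and an
$A'$-tower $\eta$, the element $h_0be_0$ of the stalk at $\eta$ is
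represented by a morphism of $\C'$. So $h_0b\,\eta[0,n]\in\C'$ for large
$n$, and by K\"onig's lemma one $n$ works for all $b$ and $\eta$.
Lemma~\ref{l:degree}(4) gives $h\C'_t\subset\C'$ for some $t$. To estimate
the degree, write $g=g_1g_2$ with $|g_1|\ge t$ and $|g_2|\ge|g|-t$.
\end{proof}

Each $A$-tower has an initial word that factors in $\D$ through an object
of $\C'$. By K\"onig's lemma there is $L$ such that every word $u$ of
length $L$ in $A$ has such a factorization $u=q_up_u$, with
$q_u\in\D A'$. For composable words $u_1,u_2,\ldots$ of length $L$ put
$h_i=p_{u_i}q_{u_{i+1}}$. These morphisms have both ends in $\C'$. The next
lemma is the only place where the orientation is used.

\begin{lemma}\label{l:chain}
There are $k,t_0,n_0$ such that, for all $u_1,\ldots,u_{n+1}$ and all
$g'\in\C'_k$, the product $h_1\cdots h_ng'$ belongs to $\C'$ and has degree
at least $|g'|-t_0+\lfloor n/n_0\rfloor$.
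\end{lemma}

\begin{proof}
Let $C$ be the constant of Lemma~\ref{l:degree}(2) for $A'$. We claim that
for each infinite sequence $(u_i)$ there are $1\le j\le l$ such that
\begin{equation}\label{eq:gain}
h_1\cdots h_l=gay,\qquad h_{j+1}\cdots h_l=g_1ay,\qquad |g|>|g_1|+C,
\end{equation}
for some $g\in\C'$, $g_1\in\C'A'$, $a\in A'$, and $y\in\D A'$.

Let $\xi$ be the $A$-tower $u_1u_2\cdots$, and put
$\eps_j=p_{u_{j+1}}e_{(j+1)L}$. Then $\eps_{j-1}=h_j\eps_j$ and
$e_{jL}=q_{u_{j+1}}\eps_j$. The sequences $(e_n)$ and $(e'_m)$ are
asymptotic. Hence there is one morphism $h\in\D A'$ such that, for
infinitely many $m$, we have $e'_m=h\eps_j$ with some $j\ge1$. Let $t$ be
given for $h$ by Lemma~\ref{l:pad}, and write $\eps_0=g_0e'_{m_0}$ with
$g_0\in\C'$. Take such a pair $m,j$ with $m>m_0+t+C$. For large $m'$ we
have
\[\eps_j=g_1e'_{m'},\qquad hg_1=\xi'[m,m'],\qquad
\eps_0=ge'_{m'},\]
where $g_1\in\C'_t\cap\C'A'$ and $g=g_0\xi'[m_0,m']$. Therefore
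$|g|\ge m-m_0+|hg_1|>|g_1|+C$. Now write $e'_{m'}=ae'_{m'+1}$ and
$e'_{m'+1}=y\eps_l$ with $y\in\D A'$. The two equations in~\eqref{eq:gain}
hold when applied to $\eps_l$, so they hold exactly after increasing $l$.

By K\"onig's lemma we may assume that $l\le n_0$ and that $y$ ranges over a
finite set. Lemma~\ref{l:pad} proves our statement for $n<n_0$, with some
$t_0$ and all large $k$. Choose $k$ so large that $y\C'_{k-t_0}\subset\C'$
for all these $y$. For $n\ge n_0$ we use induction. The product
$g''=h_{l+1}\cdots h_ng'$ belongs to $\C'_{k-t_0}$, so
$z=ayg''\in A'\C'$. Then
\[h_1\cdots h_ng'=gz\in\C',\qquad h_{j+1}\cdots h_ng'=g_1z,\]
and $|gz|\ge|g|+|z|>|g_1z|$. Since $j\le n_0$, the estimate follows.
\end{proof}

Call $q\in A\D A'$ \emph{tame} if for every $p\in\D A$ with target in
$\C'$, and every $s$, there is $t$ with $p\,\C_t\,q\subset\C'_s$. Tame
elements of $A'\D A$ are defined symmetrically.

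Let $q_0\in\D$ go from an object of $\C'$ to an object of $\C$, and let
$a\in A$. We claim that $q=aq_0w'$ is tame for all sufficiently long words
$w'$ in $A'$. Let $p=p_0a_0$ and $g\in\C_t$. Then $a_0ga=bwb'$, where $w$
is long if $t$ is large. Write $w=u_1\cdots u_{n+1}w_0$ with $w_0$ shorter
than $L$. We get
\[pgq=(p_0bq_{u_1})\;h_1\cdots h_n\;(p_{u_{n+1}}w_0b'q_0w').\]
By Lemma~\ref{l:pad}, the last factor belongs to $\C'_k$ once the length of
$w'$ exceeds a bound depending only on $q_0$. Lemma~\ref{l:chain}, followed
by Lemma~\ref{l:pad} for the first factor, proves the claim.

It follows that every $A$-tower has an initial word $qp$ with $q$ and $p$
both tame. Indeed, write $e_0=aq_0e'_m$, move far along $\xi'$ to get
$e'_m=w'a'p_0e_n$, and then move far along $\xi$. By K\"onig's lemma and
symmetry, there are finite sets $Q\subset A\D A'$ and $P\subset A'\D A$ of
tame morphisms and a number $L'$ with $A^{L'}\subset QP$ and
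$(A')^{L'}\subset PQ$. Choose $t$ such that $P\C_tQ\subset\C'$ and
$Q\C'_tP\subset\C$, and put
\[M=\C'_tP\C,\qquad M'=\C_tQ\C'.\]
Then $M'M\subset\C$ and $MM'\subset\C'$, so
$\K=\C\cup\C'\cup M\cup M'$ is a category in which $\C$ and $\C'$ are full.
A long word in $A$ can be written as
\[w_1\,(q_1p_1)\,w_2\,(q_2p_2)=(w_1q_1)\,(p_1w_2q_2)\,p_2,\]
with $w_1\in A^t$ and $p_1w_2q_2\in\C'_{t+1}\subset\C'_1\C'_t$. So it
belongs to $M'\C'_1M$. The same holds for words in $A'$, and $\K$ is a
Morita context.
\end{proof}

\section{Presentations of hyperbolic \'etale groupoids}\label{s:etale}

\begin{theorem}\label{th:present}
Every hyperbolic \'etale groupoid is presented by a left cancellative
hyperbolic category.
\end{theorem}

Let $\G$, $S$, $X$, $\lambda$ be as in Definition~\ref{def:etale}. We
restrict $\G$ to an open neighborhood of $X$ on which the metric is
defined. The morphisms of our category will be bisections between small
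balls. In a non-Hausdorff groupoid an equality of germs need not extend to
a ball of a given size, so we first establish enough relations that do
extend.

\subsection{A normal form}

Quasi-geodesic rays with a common limit eventually come uniformly close,
and compact subsets of $\G|_X$ have bounded word length. Hence there is a
compact set $Q\subset\G|_X$ with the following property.
\begin{itemize}
\item[(O)] For every compact $K\subset\G|_X$ there are $L$ and $\kappa$
such that, for $g\in K$, backward paths $\gamma$ from $\be(g)$ and
$\gamma'$ from $\en(g)$, and $n\ge L$, we have
$g\gamma[0,n]\in\gamma'[0,m]Q$ for some $m\in[n/\kappa,\kappa n]$.
\end{itemize}
Let $X_0\subset X$ be an open transversal. After enlarging $Q$, we may
assume that every point of $X$ is the target of an element of $Q$ with
origin in a fixed compact set $Y\subset X_0$.

Write $S=\bigcup_F\{(F,x):x\in K_F\}$, where $F$ ranges over finitely many
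$\lambda$-contracting open bisections and $K_F\subset\be(F)$ is compact.
For every term of a backward path we choose such an $F$, so that
$\gamma[i,j]$ also denotes a bisection. Choose a finite symmetric set $\N$
of $\Lambda$-Lipschitz open bisections, $\Lambda\ge1$, and compact sets
$K_N\subset\be(N)$ with $K_{N^{-1}}=N(K_N)$. We do it so that $Q$ is
covered by the germs $(N,x)$ with $x$ in a compact subset $K'_N$ of the
interior of $K_N$.

A product of the bisections $F$ is a \emph{string}. A product of at most
$j$ elements of $\N$ is a \emph{$j$-defect}. Given $\epsilon>0$, a product
of strings and defects is \emph{admissible} at $x$ if, when it is applied
to $x$, each factor $N$ is applied at a point of $K_N$, and each factor $F$
at a point within distance $\epsilon$ of $K_F$. We take $\epsilon$ so small
that the $F$ and $N$ are defined on the $3\epsilon$-neighborhoods of $K_F$
and $K_N$, and the $\epsilon$-neighborhood of $K'_N$ lies in $K_N$.

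\begin{lemma}\label{l:normal}
There are $L$ and $\epsilon$ with the following property. Let
$f=k_1w_1\cdots k_jw_j$ be admissible at $x$, where the $k_i$ are
$5$-defects and the $w_i$ are strings of lengths $l_i\ge L$. Let $\gamma$
be a backward path from $f(x)\in X$. Then there are
$0=m_0<m_1<\cdots<m_j$ with $m_i-m_{i-1}\ge l_i/2L$, and $N_i\in\N$, such
that
\[k_1w_1\cdots k_iw_i=\gamma[0,m_i]\,N_i\]
on the $\epsilon$-ball around $x_i=k_{i+1}w_{i+1}\cdots k_jw_j(x)$, and
this ball lies in $K_{N_i}$.
\end{lemma}

\begin{proof}
Take $L$ and $\kappa$ from (O) for the compact set of admissible germs of
$6$-defects with both ends in $X$. We may assume $\Lambda^5\lambda^L\le1$.

First consider one block $kw$, where $k$ is a $6$-defect and $w$ has length
between $L$ and $2L$. We claim that, for small $\epsilon$, it coincides on
the $\epsilon$-ball around $x$ with some $\gamma[0,m]N$, where
$1\le m\le2\kappa L$ and the ball lies in $K_N$. Otherwise take
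counterexamples with $\epsilon\to0$. We may assume that they have the same
$k$, $w$, and first $2\kappa L$ bisections of $\gamma$, and that their base
points converge to a point $x$. At $x$ the germs of all factors of $w$ and
$\gamma$ belong to $S$, and $k$ is admissible with both ends in $X$. By
(O), the germs of $kw$ and of some $\gamma[0,m]N$ at $x$ are equal, with
$x\in K'_N$. These bisections then coincide near $x$, a contradiction.

In general, cut the strings into blocks of lengths between $L$ and $2L$.
Apply the claim to them from left to right, each time adding the resulting
$N$ to the next defect. A block together with its $5$-defect does not
increase distances, so the identities obtained can be composed on the
$\epsilon$-balls.
\end{proof}

\subsection{The category}

Fix $n_1\ge L$ with $\Lambda^5\lambda^{n_1}\le1/10$, and put $n_2=2Ln_1$.
Choose $\rho$ with $2\rho\Lambda^6<\epsilon$ such that the closed
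$\rho$-balls centered in $Y$ are compact subsets of $X_0$. Choose finitely
many open $\rho$-balls $U_c$, centered in $Y$, whose concentric balls of
radius $\rho/4$ cover $Y$. The \emph{half} of $U_c$ is the concentric ball
of radius $\rho/2$.

The objects of $\C$ are the indices $c$. A \emph{generator} $c\to c'$ is a
bisection with origin $U_c$ and range in $U_{c'}$ that has the form $kwk'$
and is admissible at every point of $U_c$. Here $k$ is a $3$-defect, $w$ is
a string of length at least $n_1$, and $k'$ is a $2$-defect. It is a
\emph{letter} if $k,k'$ are $1$-defects, $w$ has length $n_2$, and the
range lies in the half of $U_{c'}$. The morphisms are the identities and
the products of generators. They are bisections, so $\C$ is left
cancellative. Generators contract distances by a factor of at least $10$.

Lemma~\ref{l:normal} has the following consequence.
\begin{itemize}
\item[(NF)] Let $f:c\to c'$, $x\in U_c$, and let $\gamma$ be a backward
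path from $f(x)$. Then $f=\gamma[0,m]k$ on all of $U_c$, where $k$ is a
$3$-defect and the product is admissible on $U_c$. If $f=f_1a$ for a letter
$a$, then $k$ can be taken to be a $2$-defect, and $m$ exceeds the number
obtained for $f_1$ by at least $n_1$.
\end{itemize}

We can also \emph{track} a path by letters. For each point $y_i$ of a path
$\gamma$ of elements of $S$, choose $c_i$ and $R_i\in\N$ such that
$R_i^{-1}(y_i)$ is within $\rho/4$ of the center of $U_{c_i}$, and
$U_{c_i}\subset K_{R_i}$. Then $R_i^{-1}\gamma[i,i+n_2]R_{i+n_2}$ is a
letter. For a backward path from a point of $U_c$, the bisection
$\gamma[0,i]R_i$ is a generator with target $c$ if $i$ is large. The value
$i=n_1$ suffices if the point lies in the half of $U_c$.

\begin{lemma}\label{l:axioms}
The category $\C$ is hyperbolic.
\end{lemma}

\begin{proof}
(H1). If a factorization of $f$ contains $n$ letters, then $m\ge n$ in
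(NF). The germ of $\gamma[0,m]$ differs from $(f,x)$ by an element of a
fixed compact set. Since $\gamma$ is a quasi-geodesic, $m$ is bounded.

(H2). Let $xay=x'a'y'$. Choose a point $z$ of the origin ball and a
backward path $\gamma$ from its image. By (NF),
\[x=\gamma[0,m]k,\qquad xa=\gamma[0,m_1]k_1,\qquad x'=\gamma[0,m']k',\]
where $m_1\ge m+n_1$ and $k_1$ is a $2$-defect. By symmetry assume
$m\ge m'$, and put $r=(k')^{-1}\gamma[m',m_1]k_1$. It maps $y(z)$ to
$a'y'(z)$, which lies in the half of the ball $U_{\be(x')}$. It is defined
on $U_{\be(a)}$, and the image has diameter at most $\rho/5$. So the image
lies in $U_{\be(x')}$, where $k'$ is admissible. Thus $r$ is a generator.
We have $x'r=xa$, and $ry=a'y'$ by left cancellation.

(H3). Write $f\in A\C A$ as $\gamma[0,m]k$, where $m\ge2n_1$ and $k$ is a
$2$-defect. Cut $\gamma[0,m]$ into a piece of length $n_1$, pieces of
length $n_2$, and a last piece of length in $[n_1,n_1+n_2)$. Tracking gives
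$f=bwb'$, where $w$ is a word and $b,b'$ are generators with strings
shorter than $n_1+n_2$.

(H4) follows by tracking a forward and a backward path from the center of a
ball.

(H5). By tracking, each point $x\in U_c$ lies in all the ranges
$\xi[0,n](U_{\xi_n})$ for some tower $\xi$. If $f\ne g$, apply this to a
point where their germs differ. The statement for $\C^\op$ follows from
left cancellation and (H4).
\end{proof}

\begin{lemma}\label{l:absorb}
Let $K\subset\G|_X$ be compact, with $\en(K)\subset U_{c'}$. There is $t$
such that, for $g\in K$ and $f\in\C_t$, any product $g\cdot(f,x)$ is the
germ at $x$ of a morphism $\be(f)\to c'$.
\end{lemma}

\begin{proof}
Write $f=f_1ay$ with $|f_1|\ge t-1$ and $a=k_1wk_2$. By (NF),
$f_1=\gamma[0,m]k$ with $m$ large. By (O), $g\gamma[0,m]=\gamma'[0,m']N$ as
germs, with $m'$ large. Lemma~\ref{l:normal}, applied to $(Nkk_1)w$, shows
that $gf_1a$ has the same germ as some $\gamma'[0,m'']N'k_2$ with
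$m''\ge m'$. The latter is admissible on $U_{\be(a)}$ and maps it into a
small neighborhood of $\en(g)$. So it is a generator.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:present}]
For a tower $\xi$ the sets $\xi[0,n](U_{\xi_n})$ have diameters tending to
zero, and each is relatively compact in the preceding one. Let $\pi(\xi)$
be their common point. The map $\pi$ is continuous. By tracking, it maps
each cylinder onto the corresponding set $\xi[0,n](U_{\xi_n})$. So it is
open, and its image contains the transversal $Y$.

Send $[f]\in E_c(\xi)$, $f:\xi_n\to c$, to the germ of $f\,\xi[0,n]^{-1}$
at $\pi(\xi)$. This map is injective, since bisections with a common germ
agree near it. By Lemma~\ref{l:absorb}, its image consists of all arrows
from $\pi(\xi)$ to $U_c$. A morphism $\xi\to\eta$ is therefore the same as
an arrow with origin $\pi(\xi)$ and target in every
$\eta[0,m](U_{\eta_m})$, that is, with target $\pi(\eta)$. The set
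$O(u,f,v)$ corresponds to the bisection $vfu^{-1}$ over the two cylinders,
and these sets form a basis of $\pi^*\G$. Hence $\Pg(\C)\cong\pi^*\G$.
\end{proof}

Call a presentation of an \'etale groupoid \emph{geometric} if it is given
by an open map $\pi$ and an isomorphism $\Pg(\C)\cong\pi^*\G$ under which
$E_c$ is the sheaf of arrows with target in
$U_c=\pi(\{\xi:\xi_0=c\})$. The elements $e_n$ of an $A$-tower are then
arrows with origin $\pi(\xi)$. In the presentation just constructed they
are at a finite Hausdorff distance from a backward path, by (NF). The next
lemma thus shows that the orientation and the points $\omega_x$ determine
each other.

\begin{lemma}\label{l:orient}
For two geometric presentations of $\G$, sequences $(e_n)$ and $(e'_m)$ of
an $A$-tower and an $A'$-tower at a point $x$ are asymptotic if and only if
there is a compact set $K\subset\G$ such that each term of either sequence
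is a term of the other multiplied on the left by an element of $K$.
\end{lemma}

\begin{proof}
A morphism $E_c\to E'_{c'}$ is left multiplication by a continuous section
of $\be$ over $U_c$ with targets in $U'_{c'}$. The targets of the $e_n$ lie
in compact subsets of the sets $U_c$, and likewise for the $e'_m$. This
proves the ``only if'' part.

Conversely, let $e'_m=ge_n$ with $g\in K$. We may assume that the possible
$g$ lie in compact sets with targets in $U'_{c'}$. For such a $g$ and an
$A$-tower $\eta$ over $\be(g)$, choose a bisection $F\ni g$ with range in
$U'_{c'}$, and $j$ with $\eta[0,j](U_{\eta_j})\subset\be(F)$. By
compactness, finitely many morphisms $F\eta[0,j]$ suffice. One of them maps
$e_{n+j}$ to $e'_m$.
\end{proof}

\section{Hausdorff and \'etale groupoids}\label{s:hausdorff}

The following statement contains Theorem~\ref{th:main}(3).

\begin{theorem}\label{th:exchange}
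For a hyperbolic category $\C$ the following are equivalent.
\begin{enumerate}
\item The groupoid $\Pg(\C^\op)$ is Hausdorff.
\item There is $t$ such that $xvf=xvg$ implies $vf=vg$, for all $x\in\C$,
$v\in\C_t$, and $f,g\in\C A$.
\item The groupoid $\Pg(\C)$ is equivalent to a hyperbolic \'etale groupoid.
\end{enumerate}
\end{theorem}

Suppose that (3) holds. By Theorems~\ref{th:present} and~\ref{th:morita} we
may assume, when proving (1), that $\C^\op$ is right cancellative.
Different arrows between the same towers of $\C^\op$ have different
parallel rungs $f$ and $g$, and then $O(u,f,v)$ and $O(u,g,v)$ are
disjoint. So (1) holds. The other two implications occupy the rest of the
section.

\subsection{Cancellation}

The implication (1)$\Rightarrow$(2) is the next lemma, applied to $\C^\op$.

\begin{lemma}
If $\Pg(\C)$ is Hausdorff, then there is $t$ such that $fvy=gvy$ implies
$fv=gv$, for all $f,g\in A\C$, $v\in\C_t$, and $y\in\C$.
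\end{lemma}

\begin{proof}
First fix parallel morphisms $r,r'$. We claim that $rwy=r'wy$ implies
$rw=r'w$ for all sufficiently long words $w$. Otherwise K\"onig's lemma
gives an $A$-tower $\xi$ with $re_0\ne r'e_0$, and morphisms $y_n$ with
$r\xi[0,n]y_n=r'\xi[0,n]y_n$. Continue $y_n$ by any tower, and apply
Lemma~\ref{l:shadow} at the $n$th letter of $\xi$. We obtain $BA$-towers
$\xi^n\to\xi$ at which $re_0=r'e_0$.

Let $r\xi^n$ denote $\xi^n$ with its first term multiplied by $r$. The
arrows $r\xi^n\to r'\xi^n$ defined by the common tails converge to the
analogous arrow $\theta:r\xi\to r'\xi$. Each of them has the identity as a
rung at position zero. By Lemma~\ref{l:zigzag}, they are given by zigzags
that begin with this rung and have bounded steps and terms in a finite set.
A subsequence of the zigzags converges, so a subsequence of the arrows
converges to an arrow having the identity as such a rung. By the Hausdorff
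property this arrow is $\theta$. Thus $re_0=r'e_0$ at $\xi$, a
contradiction.

Now let $fvy=gvy$. By Lemma~\ref{l:degree}(4), $v$ contains a long word.
Absorbing what precedes and follows it into $f,g$, and $y$, we may assume
that $f,g\in A\C A$, that $v=v_1v_2\cdots$ is a long word, and that
$y\in\C A$. The degrees $|f|$ and $|g|$ differ by at most $C_A$. If they
are below a fixed bound, then $f,g$ lie in a finite set and the claim
applies.

Otherwise write $fvy=bwb'$. Let $xa_1a_2$ be the longest initial segment of
$bw$ whose degree is less than $\min(|f|,|g|)$. By Lemma~\ref{l:degree}(2),
$|f|-|x|$ and $|g|-|x|$ are bounded. Lemma~\ref{l:degree}(3) gives $r,r'$
with
\[fv_1=xa_1r,\qquad gv_1=xa_1r',\qquad rv_2v_3\cdots y=r'v_2v_3\cdots y.\]
The morphisms $a_1rv_2$ and $a_1r'v_2$ have bounded degree, so they lie in
a finite set. The claim applied to them gives $fv=gv$.
\end{proof}

\subsection{The \'etale model}

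Assume (2). The same cancellation then holds for elements $f,g$ of the
stalks $E(\xi)$.

\emph{The groupoid.} Let $\Rg$ be the open subgroupoid of arrows
$\phi:\xi\to\eta$ with $\xi_0=\eta_0$ and $\phi_0=e_0$. Given $\phi\in\Rg$
and $m$, choose a representative $g$ of $\phi_{m+t}$ with
$\eta[0,m+t]g=\xi[0,n]$. Suppose that the origin and target of
$\phi'\in\Rg$ have the same first $n$ and $m+t$ terms as $\xi$ and $\eta$.
Then cancellation gives $\phi'_m=[\eta[m,m+t]g]$. Hence $(\en,\be)$ embeds
$\Rg$ topologically in $\Sigma\times\Sigma$. It follows that $\Pg(\C)$ is
the pull-back of
\[\E=\Rg\backslash\Pg(\C)/\Rg\]
by the open quotient map $\pi:\Sigma\to\X=\Sigma/\Rg$. The origin map of
$\E$ is open and its set of units is open, so the origin map is a local
homeomorphism.

The map $\phi\mapsto\phi_0$ identifies the arrows of $\E$ starting at
$\pi(\xi)$ with $E(\xi)$. Let $\X_c$ be the image of the towers with
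$\xi_0=c$. A morphism $f:c\to c'$ defines a continuous section of $\be$
over $\X_c$, and so an open map $\X_c\to\X_{c'}$. We denote its range by
$f(\X)$. We have $\pi(\xi)\in f(\X)$ if and only if $e_0\in fE(\xi)$. The
sets $\xi[0,n](\X)$ are the images of the cylinders, so they form a basis
of neighborhoods of $\pi(\xi)$. An arrow with a rung $f:\xi_n\to\eta_m$ is
a germ of $\eta[0,m]f\,\xi[0,n]^{-1}$.

\emph{The metric.} Put
\[\ell(y,y')=\sup\{|x|:y,y'\in x(\X)\},\]
with the value zero if there is no such $x$. Lemma~\ref{l:degree}(3),
applied in the stalk at a common point, shows that
\begin{equation}\label{eq:nest}
x(\X)\cap us(\X)\ne\emptyset,\quad s\in\C_1,\quad |x|>|us|+1
\quad\Longrightarrow\quad x\in u\C.
\end{equation}
Let $y,y'\in x(\X)$ and $y',y''\in x'(\X)$, where $|x|,|x'|\ge n\ge3$. Cut
a factorization of $x$ with the maximal number of letters after its
$(n-2)$nd letter. We get a left factor $ua$ with $|ua|=n-2$ and
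$|u|\ge n-3$. By~\eqref{eq:nest}, $x'\in u\C$. So
\[\ell(y,y'')\ge\min(\ell(y,y'),\ell(y',y''))-3.\]
By~\eqref{eq:nest} again, $\ell$ defines the topology of $\X$. If
$\ell(\pi(\xi),\pi(\eta))=\infty$, then for every $n$ we have
$e_0=\xi[0,n]\eps_n$ in $E(\eta)$, for some $\eps_n$. By cancellation,
$\xi[m,n]\eps_n$ does not depend on $n\ge m+t$. These elements define an
arrow $\eta\to\xi$ of $\Rg$, so $\pi(\xi)=\pi(\eta)$. We may now fix a
metric on $\X$ bi-Lipschitz equivalent to $\alpha^\ell$.

Let $Z$ be the compact image of the set of $A$-towers. By
Lemma~\ref{l:shadow}, $ua(\X)\subset uB(Z)\subset u(\X)$ for $a\in A$.
Hence $\X$ is locally compact, and $\E$ is \'etale.

On the domain of $f$ we have $\ell(fy,fy')\ge\ell(y,y')+|f|$. So $f$ is
Lipschitz, and it is a $\frac12$-contraction if $|f|$ is large. For the
opposite local estimate, fix $v\in\C_t$ and $s\in\C_1$, and let
$y,y'\in vs(\X)$. Suppose that $fy,fy'\in x(\X)$, where $|x|$ is large.
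Write $x=x_0azx_1$ with $a\in A$, $z\in\C A$, $|x_0|\ge|x|-2$.
Lemma~\ref{l:degree}(3), applied in the stalks at $y$ and $y'$, gives
$r,r'$ with
\[x_0a=fvr=fvr',\qquad y\in vrz(\X),\qquad y'\in vr'z(\X).\]
By (2), $vrz=vr'z$. By Lemma~\ref{l:degree}(1), applied at a letter of $v$,
we have $|vrz|\ge|x|-C$, where $C$ depends only on $f$ and $v$. Thus $f$ is
locally bi-Lipschitz, and all bisections of $\E$ are locally Lipschitz.

\emph{The generating pair.} Choose $n\ge1$ such that the elements of $\C_n$
are $\frac12$-contractions. Put $T=A^nB$ and $T'=T\cup N_TT$. Let $X$ be
the image of the set of $T$-towers, and let $S$ be the set of germs of
elements of $T'$ with both ends in $X$. These sets are compact, and
$\be(S)=\en(S)=X$ by (H4). By Lemma~\ref{l:shadow}, $X$ contains the open
transversal $A^{n+1}(\X)$.

Let $g_i\to g$ in $\E|_X$. After passing to a subsequence, we can lift
these arrows to a convergent sequence $\phi_i\to\phi$ of morphisms of
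$T$-towers. The morphism $\phi:\xi\to\eta$ has a rung $p:\xi_l\to\eta_m$ in
$N_T$, and $p$ is a rung of $\phi_i$ for large $i$. So $g$ and these $g_i$
are germs of
\[\eta[0,m]\cdot\bigl(p\,\xi[l,l+1]\bigr)\cdot\xi[0,l+1]^{-1},\]
and have word length at most $m+l+2$. Hence $(S,X)$ is a compact generating
pair.

\emph{The Cayley graphs.} Let $\xi$ be a $T$-tower. A vertex $e$ of the
Cayley graph at $\pi(\xi)$ is an element of $TE(\xi)$. Represent it by
morphisms $x_l\in T\C$ with origin $\xi_l$, and put
\[h(e)=\limsup_{l\to\infty}\bigl(|x_l|-|\xi[0,l]|\bigr).\]
By Lemma~\ref{l:degree}, $h$ is finite and $1\le h(se)-h(e)\le C$ for all
edges, with a uniform $C$. So backward paths are uniform quasi-geodesics.

A backward path from a vertex is a $T'$-tower with a morphism from $\xi$.
An edge joining the initial vertices of two such paths is a rung between
the corresponding towers. By Lemma~\ref{l:zigzag} and induction on $m$,
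paths starting at distance $m$ have a rung that lies in a finite set, and
at a bounded position, both depending only on $m$. By the same lemma they
then have a zigzag with bounded steps and terms in $N_{T'}$. The germs of
these terms with both ends in $X$ have bounded word length. Thus
Theorem~\ref{th:criterion} applies to the Cayley graphs with reversed
edges, with uniform constants, and all backward paths converge to one
point.

We have proved that $\E$ is hyperbolic. Its presentation by $\C$ is
geometric, and the orientations agree by Lemma~\ref{l:orient}. This
finishes the proof of Theorem~\ref{th:exchange}.\qed

\section{The dual groupoid and the boundaries}\label{s:boundary}

We prove Theorem~\ref{th:main}(4). Let $\G$ be a Hausdorff hyperbolic
groupoid of germs, and let $\partial\G_x$ be the boundary of $\G(x,S)$
without $\omega_x$. By \cite[Theorem~4.6.2 and its proof]{N}, the dual
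defined there is the groupoid of germs of the pseudogroup on
$\bigsqcup_x\partial\G_x$ generated by two kinds of maps. These are the
\emph{translations} $\theta\mapsto\theta\cdot g$, and the \emph{holonomies}
\[\lim_n(F_n\cdots F_1,x)\longmapsto\lim_n(F_n\cdots F_1,y),\]
where the $F_i$ are contracting bisections covering a generating set and
$y$ is close to $x$. The holonomies do not depend locally on the generating
set, and define the local product structure of the geodesic quasi-flow, see
\cite[Theorem~3.6.1]{N}.

Let $\C$ be the category of Section~\ref{s:etale}. If $\rho$ is small, then
\emph{parallel morphisms with a common germ are equal}. Indeed, write them
by (NF) as $\gamma[0,m]k$ and $\gamma[0,m']k'$, with $m\le m'$. Then $k$
and $\gamma[m,m']k'$ have a common germ, so $m'-m$ is bounded independently
of $\rho$. This leaves finitely many pairs of bisections, each considered
over a compact set. In a Hausdorff groupoid two bisections agree on a
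relatively clopen set, so they agree on a ball of uniform radius. In
particular, $\C$ is cancellative.

Let $\E$ be the \'etale model of $\C^\op$, and write $\X^c$ for the pieces
of its space of units. A point of $\X^c$ is represented by a sequence
$\zeta=(\ldots,s_2,s_1)$ with $\be(s_1)=c$. By Lemma~\ref{l:shadow} we may
take $s_i\in A$ for $i\ge2$. Put $\zeta^n=s_n\cdots s_1$. For $x\in U_c$
define
\[\iota_x(\zeta)=\lim_n(\zeta^n,x)\in\partial\G_x.\]
By (NF), a vertex $(f\zeta^n,x)$ is reached from $(\zeta^n,x)$ by a bounded
step followed by a directed path of length at least $|f|$. Hence $\iota_x$
is a well defined continuous map on $\X^c$, and the vertices $(\zeta^n,x)$
are uniformly close to a geodesic from $\omega_x$ to $\iota_x(\zeta)$.
Lemma~\ref{l:absorb} gives the following.
\begin{itemize}
\item[($*$)] Suppose that a vertex has its target in the half of one of the
balls and is at distance at most $D$ from $(\zeta^{n'},x)$. If $n'-n$ is
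large in terms of $D$, then it equals $(r\zeta^n,x)$ for some $r\in\C$.
\end{itemize}

If $\iota_x(\zeta)=\iota_x(\zeta')$, then the two sequences of vertices
stay at a bounded distance. By ($*$), for every $n$ there are $r$ and $m$
with $r\zeta^n=(\zeta')^m$. By right cancellation the morphisms $r$ form an
arrow of $\Rg$. So $\iota_x$ is injective.

A boundary point close to $\iota_x(\zeta)$ is the limit of a directed path
passing near $(\zeta^{n'},x)$ for a large $n'$. Tracking this path by
letters and using ($*$), we find that the point has the form
$\iota_x(\zeta''\zeta^n)$. So $\iota_x$ is open. Tracking also shows that
every boundary point is a translate of a point in the range of some
$\iota_x$.

In the charts $\iota_x$ the holonomies become identity maps, and
translation by $(f,x)$ becomes $\zeta\mapsto\zeta f$. The transition
$\iota_y\iota_x^{-1}$, for any $x,y\in U_c$, is locally a holonomy
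conjugated by translations, since $\zeta^n(x)$ and $\zeta^n(y)$ are close
for large $n$. For the same reason every holonomy is locally conjugate by
translations to such a transition. Finally, suppose that
$\iota_{x'}(\zeta')\cdot g=\iota_x(\zeta)$. By ($*$) we have
$((\zeta')^m,x')\,g=(r\zeta^n,x)$ for some $m,n,r$, and near $\zeta'$ this
translation is $\zeta''(\zeta')^m\mapsto\zeta''r\zeta^n$. Consequently, the
pseudogroup of~\cite{N} and the one induced by $\E$ have the same lift to
$\bigsqcup_c\bigsqcup_{x\in U_c}\X^c$. They are therefore equivalent.

Suppose now that the geodesic quasi-flow is locally diagonal. This means
that an arrow with both ends in a small rectangle is a unit if its
projection to either direction is a unit, see \cite[Section~2.5.3]{N}.
Consider an arrow of $\E$ that acts trivially near its origin. It is the
quotient of the germs of two parallel morphisms $u,u'$ at a point $\zeta$,
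which we may take to be a sequence of letters. For large $n$ the morphisms
$\zeta^nu$ and $\zeta^nu'$ induce the same map on the whole piece $\X^c$,
$c=\en(\zeta^n)$. Fix a point $x$ of their origin ball, and put
\[g_n=(\zeta^nu',x)(\zeta^nu,x)^{-1}.\]
Translation by $g_n$ is the identity in the charts $\iota$, and the
distance between $\be(g_n)$ and $\en(g_n)$ tends to zero. Along a
subsequence, these two points converge in one ball $U_c$, and the tails
$(\ldots,s_{n+2},s_{n+1})$ converge in $\X^c$. The corresponding arrows of
the geodesic quasi-flow then have both ends in an arbitrarily small
rectangle, and have trivial projection to the boundary direction. So $g_n$
is a unit for some $n$, whence $\zeta^nu=\zeta^nu'$, and our arrow is a
unit. Thus $\E$ is a groupoid of germs.\qed

\section{Examples of hyperbolic groupoids and their duals}

\subsection{Groupoids of germs do not suffice}

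Let $\C^{(0)}$ be the free category of the graph with two vertices $v,w$,
loops $0,1$ at $v$, loops $2,3$ at $w$, and an edge $e:w\to v$. Let $\C$ be
obtained from it by adjoining $\tau:v\to v$ such that $\tau^2$ is the
identity and $\tau$ commutes with the loops $0$ and $1$. Take the five
edges as letters. Both categories are cancellative, and factorization into
letters is unique up to $\tau$. So they are hyperbolic. Let $\G_0$ and $\G$
be their \'etale models, which are Hausdorff and hyperbolic.

The groupoid $\G_0$ is the Cuntz--Krieger groupoid of the graph. The units
of $\G$ are the infinite words over $\{0,1\}$, the infinite words over
$\{2,3\}$, and the words $u\tau^ieu'$, where $i\in\{0,1\}$, $u$ is a finite
word over $\{0,1\}$, and $u'$ is an infinite word over $\{2,3\}$. The
morphism $\tau$ changes $i$. It fixes the infinite words over $\{0,1\}$,
but these form a nowhere dense set. Hence $\G$, like $\G_0$, is a groupoid
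of germs. The two are not equivalent, since $\G$ has elements of order two
in its isotropy groups and $\G_0$ does not.

In $\G^\top$ the left-infinite words $\cdots eu'$ and $\cdots\tau eu'$
define the same unit: they are joined by a morphism whose rungs to the left
of $e$ all equal $\tau$. So $\tau$ acts trivially on the units. The
groupoid of germs induced by $\G^\top$ is therefore $\G_0^\top$, the
Cuntz--Krieger groupoid of the reversed graph. Theorem~\ref{th:main}(4)
gives the following.

\begin{proposition}
The hyperbolic groupoids of germs $\G$ and $\G_0$ are not equivalent, but
have equivalent duals in the sense of~\cite{N}. In that sense the second
dual of $\G$ is $\G_0$.
\end{proposition}

Thus, with the original definition of the dual, the hypothesis of
\cite[Theorem~4.5.7]{N} cannot be dropped.

\subsection{Contracting self-similar groups}

Let $G$ be a contracting self-similar group acting faithfully on
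$\mathsf X^\omega$, with nucleus $\N$, see~\cite{N3}. Put $S_v(w)=vw$, so
that $gS_v=S_{g(v)}g|_v$. Choose $k$ such that the sections of the elements
of $\N^4$ at depth $k$ and beyond belong to $\N$. Let $\C$ be the monoid
generated by the maps $S_vg$, where $v$ has length at least $k$ and
$g\in\N$. Its letters are the maps $S_v$ with $v$ of length $k$.

Every element of $\C$ has the form $S_vh$ with $h\in\N^2$, and $h\in\N$ for
elements ending with a letter. This gives (H1) and (H3). Axioms (H4) and
(H5) are clear. For (H2), let $x=S_vh$ and $x'=S_{v'}h'$, where $v=v'v''$.
Then $r=(h')^{-1}S_{v''}ha$ is a generator, by the choice of $k$. So $\C$
is hyperbolic and left cancellative. As in the proof of
Theorem~\ref{th:present}, it presents the groupoid $\G$ of germs generated
by $G$ and the shift.

The $A$-towers of $\C^\op$ are the left-infinite words over $\mathsf X$. By
Lemma~\ref{l:zigzag}, two of them are isomorphic exactly when, after
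deleting finitely many symbols from their right ends, they are connected by
a left-infinite path in the nucleus. This is the asymptotic equivalence
that defines the limit space of $G$. We obtain the following.

\begin{proposition}
For every contracting self-similar group, $\G$ is a hyperbolic \'etale
groupoid and $(\G^\top)^\top$ is equivalent to $\G$. The groupoid $\G^\top$
is Hausdorff, and its orbits correspond to the grand orbits of the limit
dynamical system. It is equivalent to a hyperbolic \'etale groupoid if and
only if $\G$ is Hausdorff.
\end{proposition}

This applies to the Grigorchuk group, for which $\G$ is not Hausdorff. It
also applies to the iterated monodromy group of any sub-hyperbolic rational
function, whose limit dynamical system is the action of the function on its
Julia set \cite[Theorem~6.4.4]{N3}.

\end{document}
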